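# Two choices per vertex: a short proof of the Conley–Miller matching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley and Miller described the obstruction to Borel perfect matchings in acyclic locally countable Borel graphs with a Borel selection of finitely many ends. We prove their theorem by a single construction that works for every number of selected ends. Each vertex chooses two neighbours, including every neighbour that leads to at least half of the selected ends. The mutual choices split each tree into rays and at most one line, and one parity correction finishes the proof. The same construction gives the hyperfinite corollary without the Adams–Jackson–Kechris–Louveau end selection theorem.

## 1. Introduction

Throughout, $G$ is an acyclic locally countable Borel graph on a Polish space $X$, and every vertex has degree at least two.

Paths are injective. A *ray* is a one-way infinite path, and its first vertex is its *tip*. A *line* is a two-way infinite path. An *end* is an equivalence class of rays, where two rays are equivalent if they have a common tail. A *branch point* is a vertex of $G$-degree at least three.

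**Theorem 1** (Conley–Miller [CM, Theorem A]). *Suppose there is a Borel set $\mathcal X\subseteq X^{\mathbb N}$ such that, for every component $C$ of $G$, the set $\mathcal X\cap C^{\mathbb N}$ is the union of a finite non-empty set of ends (the selected ends). Then there is a Borel set $B\subseteq X$ such that:*

1. *$G\restriction B$ is two-regular;*
2. *every component of $G$ contains at most one component of $G\restriction B$;*
3. *no two branch points in $B$ are at odd $G$-distance;*
4. *$G\restriction(X\setminus B)$ has a Borel perfect matching.*

*In particular, if there is no ray $(x_n)$ with $\deg_G(x_{2n})=2$ for all $n$, then $B$ is empty and $G$ has a Borel perfect matching.*

### Previous work

To my knowledge, the original proof is the only proof of Theorem 1 in the literature. Later papers such as [BW] and [BCW] quote the theorem or its hyperfinite corollary. For regular graphs of finite degree at least three, that corollary also follows from work of Conley, Marks and Unger [CMU], as noted in [BCW].

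The proof in [CM] has three cases, according to the number of selected ends. We use the numbering of the arXiv version.

- **One end** is handled by a right inverse of the generating function and a parity argument on oriented lines (Proposition 2.8).
- **Two ends** are handled by a second parity argument, on unoriented lines (Proposition 2.14).
- **Three or more ends** are handled by a smoothness result [JKL, Lemma 3.19] and a recursive matching construction for smooth graphs (Propositions 1.2 and 2.4).

Each of the first two cases also uses the smooth construction twice: once to discard degenerate components, and once to extend the matching away from a line.

### What is new

The contribution is the proof, and specifically the two-choice rule in Step 2 below. This rule removes the case distinction, the smoothness result, the recursive matching construction and one of the two parity arguments. No degenerate components need separate treatment.

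The rule uses only two linear conditions on edge weights. These conditions survive averaging and limits, so the hyperfinite corollary [CM, Theorem B] also follows directly (Section 3). The Baire category results of [CM] are independent of Theorem 1 and are not treated here.

Some ingredients are borrowed. Comparing the weight of a branch of a tree with $1/2$ goes back to Jordan's centroid [J]. When one end is selected, the graph $H$ below is the graph of the right inverse used in [CM, Proposition 2.8]. The marking in Step 3 is that of [CM, Proposition 2.14], rephrased to cover the degenerate lines as well.

### Tools

We fix a Borel linear order on $X$, obtained from a Borel injection into $\mathbb R$. The only other tool needed for Theorem 1 is the following.

**Lusin–Novikov theorem** [K, Theorem 18.10]. *Let $Y,Z$ be standard Borel spaces, and let $R\subseteq Y\times Z$ be a Borel set whose sections $R_y$ are countable. Then the projection of $R$ to $Y$ is Borel, and $R$ is a countable union of graphs of Borel functions defined on that projection.*

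In particular, $y\mapsto|R_y|$ is Borel.

## 2. Proof of Theorem 1

### Step 1. Weigh the edges

Deleting an edge $xy$ splits its component into two sides, and each end of the component lies on exactly one side. Let $w(x,y)$ be the proportion of the component's selected ends that lie on the side of $y$. For fixed $x$, the sides belonging to different neighbours $y$ are disjoint. Hence

$$
w(x,y)+w(y,x)=1
\qquad\text{and}\qquad
\sum_{y\,:\,x\,G\,y}w(x,y)\le 1. \tag{W}
$$

From now on we use only that $w\colon G\to[0,1]$ is a Borel function satisfying (W).

### Step 2. Choose two neighbours

By (W), a vertex $x$ has at most two neighbours $y$ with $w(x,y)\ge 1/2$. It has at least two neighbours in all, so the following rule can be applied.

> Each vertex $x$ **chooses** exactly two neighbours, including every $y$ with $w(x,y)\ge 1/2$.

Let $H$ be the graph on $X$ that joins two vertices when each chooses the other. The key observation is:

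$(*)$ *If $x_0,x_1,\dots$ is a finite or infinite $G$-path with $w(x_0,x_1)\le 1/2$, then each $x_{i+1}$ chooses $x_i$.*

Indeed, for $i\ge1$, (W) gives
$$w(x_i,x_{i+1})\le 1-w(x_i,x_{i-1})=w(x_{i-1},x_i).$$
So every forward weight along the path is at most $1/2$, and every backward weight is at least $1/2$.

**Claim.**

- **(a)** *Every component of $H$ is a ray or a line.* We call these components *$H$-rays* and *$H$-lines*.
- **(b)** *If $L$ is an $H$-line, then every vertex outside $L$ with a $G$-neighbour on $L$ is the tip of an $H$-ray.*
- **(c)** *Every component of $G$ contains at most one $H$-line.*

*Proof.* (a) The graph $H$ is acyclic with degrees at most two, so it suffices to show that every vertex $x_0$ lies on an infinite path of $H$. By (W), one of the two choices of $x_0$, say $x_1$, has $w(x_0,x_1)\le1/2$. For $i\ge1$, let $x_{i+1}$ be a choice of $x_i$ other than $x_{i-1}$. This sequence is a path because $G$ is acyclic. By $(*)$, all its edges lie in $H$.

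(b) Let $x_0\in L$ be adjacent to $x_1\notin L$. The choices of $x_0$ are its two neighbours on $L$, so it does not choose $x_1$. Thus $w(x_0,x_1)<1/2$, and $x_1$ chooses $x_0$. As this choice is not returned, $x_1$ has $H$-degree at most one. By (a), it is the tip of an $H$-ray.

(c) Suppose that $x_0,\dots,x_n$ is a shortest $G$-path from an $H$-line $L$ to another $H$-line $L'$. As in (b), $w(x_0,x_1)<1/2$. By $(*)$, $x_n$ chooses $x_{n-1}\notin L'$. But both choices of $x_n$ lie on $L'$, a contradiction. ∎

### Step 3. Cut the lines

Let $B$ be the union of those $H$-lines on which no two branch points are at odd distance. Since $G$ is acyclic, distance along a line is $G$-distance. Together with (c), this gives conclusions 1–3.

Let $L$ be any other $H$-line. Its branch points, in their order along $L$, fall into *runs*: maximal blocks of consecutive branch points at even distances from one another. This notion does not depend on a direction of $L$.

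There are at least two runs, so every run is bounded on at least one side. It therefore has one or two *extreme points*, meaning points that do not lie between two other points of the run. **Mark** the least extreme point of each run, in the fixed Borel order on $X$.

Consecutive marked points belong to consecutive runs, so they are at odd distance. At least one point of $L$ is marked. Hence removing the marked points cuts $L$ into pieces, each of which is a ray or a finite path with an even number of vertices.

Each marked point $s$ is a branch point, so we can pick a neighbour $s'\notin L$. By (b), $s'$ is the tip of an $H$-ray. Prolong that ray by attaching $s$ as its new tip. No ray is prolonged twice, because $s'$ has only one neighbour on $L$ by acyclicity, and no neighbour on any other $H$-line by (c).

We now have a subgraph $H'$ of $G$, with vertex set $X\setminus B$, whose components are rays and finite paths with an even number of vertices. Each such component has a unique perfect matching. It consists of the edges whose deletion cuts off a finite piece with an odd number of vertices. The union $M$ of these matchings is a perfect matching of $G\restriction(X\setminus B)$.

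### Borelness

Each end of the component of $x$ contains exactly one ray with tip $x$. So $w(x,y)$ is the number of rays in $\mathcal X$ that begin with $x,y$, divided by the number that begin with $x$. Both numbers are finite, and both are Borel functions by Lusin–Novikov.

The same theorem gives sequences of Borel functions that enumerate the neighbours, and the component, of each vertex. In the free choices of Step 2, and in picking $s'$, take the first eligible neighbours in this enumeration. Then $H$, $B$, the marked set, $H'$ and $M$ are defined from Borel data by quantifying only over finite tuples from a single component. The enumeration turns these into quantifiers over $\mathbb N$, so all these sets are Borel. This proves conclusion 4.

Finally, on a line in $B$ all branch points lie in one parity class, so every vertex of the other class has $G$-degree two. A ray along the line that starts in that other class has $\deg_G(x_{2n})=2$ for all $n$. If $G$ has no such ray, then $B=\emptyset$. This completes the proof of Theorem 1. ∎

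**Remark** (not needed for the theorem). The proof in [CM] produces a set $B$ in which each line either is a whole component of $G$ or joins the only two selected ends of its component. This can be arranged here too.

Let $L\subseteq B$ be a line of neither kind. Then $L$ contains a branch point, and we can direct $L$ in a Borel way. If some selected end is not an end of $L$, take the least of the finitely many vertices at which selected ends leave $L$, and direct $L$ from that vertex towards its smaller neighbour on $L$. Otherwise exactly one end is selected, and we direct $L$ towards it. Now match each vertex of $L$ at even distance from the branch points of $L$ with its successor, and remove $L$ from $B$.

## 3. The hyperfinite corollary

Let $\mu$ be a Borel probability measure on $X$, not assumed invariant or quasi-invariant. The graph $G$ is *$\mu$-hyperfinite* if, on some invariant conull Borel set, its connectedness relation is the union of an increasing sequence of Borel equivalence relations $F_n$ with finite classes.

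**Theorem 2** (cf. [CM, Theorem B]). *If $G$ is $\mu$-hyperfinite, then the conclusions of Theorem 1 hold for the restriction of $G$ to some invariant conull Borel set. In particular, if there is no ray $(x_n)$ with $\deg_G(x_{2n})=2$ for all $n$, then $G$ has a Borel perfect matching on such a set.*

Conley and Miller obtain this matching from the end selection theorem of Adams [A] and Jackson–Kechris–Louveau [JKL, Lemma 3.21]. We need only weights satisfying (W). A standard averaging argument, in the spirit of those papers, supplies them.

*Proof.* Restrict to an invariant conull Borel set carrying relations $F_n$ as above. Let $r_n(x)$ be the least point of the $F_n$-class of $x$. For $(x,y)\in G$, put $w_n(x,y)=1$ if $r_n(x)$ lies on the $y$-side of the edge $xy$, and $w_n(x,y)=0$ otherwise.

Each $w_n$ is Borel and satisfies the inequality in (W). It satisfies the equation in (W) at an edge $xy$ whenever $x\,F_n\,y$, since then $r_n(x)=r_n(y)$. For each fixed edge, this holds for all large $n$.

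By Lusin–Novikov, there are Borel maps $e_1,e_2,\ldots\colon X\to G$ such that the $e_k(x)$ list all ordered edges in the component of $x$. Define a probability measure on $G$ by
$$\nu=\sum_{k\ge1}2^{-k}(e_k)_*\mu .$$

The sequence $(w_n)$ is bounded in $L^2(\nu)$, so it has a weakly convergent subsequence. Mazur's lemma says that the limit of a weakly convergent sequence lies in the norm closure of the convex hull of each of its tails. Hence there are finite convex combinations $v_n$ of $\{w_m:m\ge n\}$ that converge in norm. After passing to a subsequence, they converge $\nu$-almost everywhere.

Let $Y$ be the set of $x$ such that $(v_n)$ converges at $e_k(x)$ for every $k$. Then $Y$ is Borel, invariant and $\mu$-conull. The function $w=\lim_n v_n$ on $G\restriction Y$ is Borel. It satisfies the equation in (W) because, at each edge, $v_n$ does so for all large $n$. It satisfies the inequality by Fatou's lemma. Steps 2 and 3 now apply to $G\restriction Y$. ∎

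## References

[A] S. Adams, *Trees and amenable equivalence relations*, Ergodic Theory Dynam. Systems **10** (1990), 1–14.

[BCW] M. Bowen, C. T. Conley and F. Weilacher, *Measurable regular subgraphs*, arXiv:2408.09597.

[BW] M. Bowen and F. Weilacher, *Definable Kőnig theorems*, Proc. Amer. Math. Soc. **151** (2023), 4991–4996.

[CM] C. T. Conley and B. D. Miller, *Measurable perfect matchings for acyclic locally countable Borel graphs*, J. Symb. Log. **82** (2017), 258–271; arXiv:2002.09653.

[CMU] C. T. Conley, A. S. Marks and S. T. Unger, *Measurable realizations of abstract systems of congruences*, Forum Math. Sigma **8** (2020), e10.

[J] C. Jordan, *Sur les assemblages de lignes*, J. Reine Angew. Math. **70** (1869), 185–190.

[JKL] S. Jackson, A. S. Kechris and A. Louveau, *Countable Borel equivalence relations*, J. Math. Log. **2** (2002), 1–80.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.
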